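\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}

\newcommand{\R}{{\mathbb R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem*{gypo}{Conjecture}
\newtheorem{opr}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\title{Independent sets in diameter graphs in $\R^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \textit{diameter graph} of a finite set $X\subset\R^d$ joins two points whenever their distance equals the diameter of $X$. Borsuk's conjecture in $\R^4$, which is open, predicts that for $d=4$ all these graphs are 5-colorable. We prove the counting form of this conjecture: among any $n\ge 2$ points in $\R^4$ there are at least $n/5$ that form a set of smaller diameter. The constant $1/5$ is best possible. For large $n$ we find more such points than the conjecture predicts, namely $0.245n-O(1)$ in $\R^4$ and $0.186n-O(1)$ in $\R^5$. The proofs combine an inequality for convex sets on the three-dimensional sphere with a bound on the total measure of the cones spanned by the diameters.
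\end{abstract}

\section{Introduction}

In 1933 Borsuk \cite{Bor} asked whether $d+1$ parts of smaller diameter always suffice to cover a set of diameter 1 in $\R^d$. They do for $d\le 3$. Kahn and Kalai \cite{KK} showed that in high dimensions they do not. Finite counterexamples were later found in dimension 65 by Bondarenko \cite{Bond}, in dimension 64 by Jenrich and Brouwer \cite{JB}, and in dimension 63 (see \cite{Ji}). An infinite counterexample in $\R^9$ was announced in \cite{OAI}. The first open case is $d=4$.

For finite sets the question is one about graphs. Let $X\subset \R^d$ be a finite set of diameter~1. Its \textit{diameter graph} $G(X)$ has vertex set $X$, and two points are adjacent if they are at distance 1. We call $G(X)$ a diameter graph in $\R^d$. The subsets of $X$ of smaller diameter are exactly the independent sets of $G(X)$. As usual, $\chi(G)$ and $\alpha(G)$ stand for the chromatic number and the independence number.

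\begin{gypo}[Borsuk's conjecture for finite sets in $\R^4$]
Every diameter graph $G$ in $\R^4$ satisfies $\chi(G)\le 5$.
\end{gypo}

In $\R^3$ the analogous statement follows from V\'azsonyi's bound of $2n-2$ on the number of edges (see \cite{Dol,Swan}). In $\R^4$ the number of edges can be quadratic, so this approach is not available. Kupavskii \cite{Ku} proved the bounds of V\'azsonyi and Borsuk for finite subsets of three-dimensional spheres of radius greater than $1/\sqrt2$. He also determined the maximum numbers of triangles (for large $n$) and of 4-cliques in diameter graphs in $\R^4$. For general sets in $\R^4$, Lassak's bound of nine parts \cite{Las} was improved to eight by Tolmachev and Voronov \cite{TV}, and then to seven:

\begin{thm}[Arman, Bondarenko, Prymak, Radchenko, \cite{ABPR}]\label{thABPR}
Every set of diameter 1 in $\R^4$ can be partitioned into seven parts of smaller diameter.
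\end{thm}

The counterexamples in \cite{KK,Bond,JB} are all established by counting: one shows that a graph on $n$ vertices has $\alpha(G)<n/(d+1)$. It is therefore natural to call the inequality
$$\alpha(G)\ge \frac n{d+1}$$
the \textit{counting form} of Borsuk's conjecture. It would follow from the conjecture itself, and it is tight for the regular simplex. In $\R^4$, Theorem \ref{thABPR} gives $\alpha(G)\ge n/7$.

In this paper we prove the counting form of Borsuk's conjecture in $\R^4$ for all $n$. Thus no counterexample in $\R^4$ can be obtained by the kind of count used in \cite{KK,Bond,JB}. To our knowledge, the inequality was not known in any dimension $d\ge4$. We also prove it in $\R^5$ for large $n$. More precisely, for $d=4,5$ the deletion of a bounded number of vertices makes the fractional chromatic number of any diameter graph strictly smaller than $d+1$. (Fractional versions of Borsuk's problem were studied by Hujter and L\'angi \cite{HL}.) We do not prove the Conjecture itself, and it remains open.

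Our independent set consists of the vertices that lie higher than all their neighbors in a random direction. This is the probabilistic illumination argument of Schramm \cite{Schr}; see also Nasz\'odi \cite{Nas}. Applied to each vertex separately, it cannot give the constant $1/5$, since a vertex may be chosen with a smaller probability. The new point is that at such a vertex the diameters span a cone of large measure, while the total measure of all these cones is at most $1/8$, whatever $n$ is. The total loss turns out to be less than $1/5$, and it disappears when we round up to an integer.

Section \ref{sec2} contains the inequality on the three-dimensional sphere that controls the loss at one vertex. In Section \ref{sec3} we apply it to diameter graphs.

\section{Convex sets on the three-dimensional sphere}\label{sec2}

Throughout this section distances on the unit sphere $S^k\subset\R^{k+1}$ are angular, and $\sigma$ is the uniform probability measure on $S^k$. We write $B(c,t)$ for the closed cap of radius $t$ with center $c$, and $N_t$ for the closed $t$-neighborhood of a set $N$.

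\begin{opr}
A nonempty set $N\subset S^k$ is convex if it is the intersection of $S^k$ with a closed convex cone. Its dual is
$N^*=\{\xi\in S^k:\ \la \xi,u\ra\ge 0\text{ for all }u\in N\}.$
\end{opr}

The aim of this section is the following theorem.

\begin{thm}\label{th1}
Let $N\subset S^3$ be a convex set of diameter at most $\pi/3$. Then:
\begin{enumerate}
\item $\sigma(N^*)>0.1862$.
\item $\sigma(N^*)>\frac15-\frac85\,\sigma(N)$.
\end{enumerate}
\end{thm}

We first fix some notation. Let $N\subset S^k$ be a nonempty closed set of diameter at most $\pi/3$, so that $\la u,u'\ra\ge1/2$ for all $u,u'\in N$. Let $m$ be the point of the Euclidean convex hull of $N$ that is nearest to the origin. Then $\la m,u\ra\ge|m|^2$ for all $u\in N$. By Carath\'eodory's theorem,
\begin{equation}\label{eqm}
m=\sum_{i=1}^l\lambda_iu_i,\qquad u_i\in N,\quad \la m,u_i\ra=|m|^2,\quad \lambda_i>0,\quad \sum_{i=1}^l\lambda_i=1,\quad l\le k+1.
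\end{equation}
Consequently,
\begin{equation}\label{eqjung}
|m|^2\ge\frac12+\frac12\sum_{i=1}^l\lambda_i^2\ge\frac12+\frac1{2l}.
\end{equation}
We call $c=m/|m|$ the \textit{center} of $N$ and $\rho(N)=\arccos|m|$ its \textit{radius}. We have $N\subset B(c,\rho(N))$, and $c\in N$ if $N$ is convex. On $S^3$, inequality (\ref{eqjung}) gives $\rho(N)\le\arccos\sqrt{5/8}<0.66$.

A subset of $S^k$ is \textit{complete} if it is maximal under inclusion among the sets of diameter at most $\pi/3$. By Zorn's lemma every set of diameter at most $\pi/3$ lies in a complete set. A complete set $M$ satisfies
\begin{equation}\label{eqcompl}
M=\{z\in S^k:\ \la z,y\ra\ge1/2\text{ for all }y\in M\},
\end{equation}
and so it is convex. The first lemma expresses the known fact that complete sets have constant width. We include a proof, which uses the same convexity computation as \cite[Lemma 2]{Ku}.

\begin{lem}\label{lem1}
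If $M\subset S^k$ is complete, then $M^*=M_{\pi/6}$.
\end{lem}
\begin{proof}
The inclusion $M_{\pi/6}\subset M^*$ follows from the triangle inequality. Now let $\xi\in M^*\setminus M$, and let $u$ be a point of $M$ nearest to $\xi$. Write $\xi=u\cos t-\nu\sin t$, where $0<t\le\pi/2$ and $\nu$ is a unit vector orthogonal to $u$.

Let $Y=\{y\in M:\la y,u\ra=1/2\}$. The vectors $y-u/2$, $y\in Y$, are orthogonal to $u$ and have length $\sqrt3/2$. By (\ref{eqjung}) they have a positive scalar product with the center of $M$, so they generate a closed cone. This cone contains $\nu$. Indeed, otherwise separation gives a vector $\zeta\perp u$ with $\la\zeta,\nu\ra<0$ and $\la\zeta,y\ra>0$ for all $y\in Y$. By (\ref{eqcompl}), a short move from $u$ in the direction $\zeta$ then stays in $M$ and brings us closer to $\xi$, which is impossible.

Thus $\nu=\sum\beta_i(y_i-u/2)$ with $y_i\in Y$ and $\beta_i\ge0$, and the triangle inequality gives $\sum\beta_i\ge2/\sqrt3$. Put $z=\frac12u+\frac{\sqrt3}2\nu$. For every $y\in M$ we have $\la y,y_i-u/2\ra\ge(1-\la y,u\ra)/2\ge0$, whence
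$$\la y,z\ra\ge\frac{\la y,u\ra}2+\frac{1-\la y,u\ra}2=\frac12 .$$
So $z\in M$ by (\ref{eqcompl}). Therefore $0\le\la\xi,z\ra=\cos(t+\pi/3)$, that is, $t\le\pi/6$.
\end{proof}

The next lemma is a spherical analogue of Blaschke's relation between the volume and the surface area of a body of constant width, and of the resulting lower bound on the volume (cf.\ Chakerian \cite{Ch}). Put
$$F(t)=\int_0^t\sin^2s\,ds=\frac{2t-\sin2t}4 .$$
For $\pi/6\le R<\pi/3$ define
\begin{equation}\label{eqdelta}
\delta(R)=\frac1{30}-\Bigl(\frac1\pi-\frac1{3\sqrt3}\Bigr)\frac{\kappa}{1-2\kappa/\sqrt3},\qquad\text{where }\ \kappa=\frac{F(r)}{\sin^2r},\quad r=\frac\pi3-R .
\end{equation}

\begin{lem}\label{lem2}
Let $N\subset S^3$ be a convex set of diameter at most $\pi/3$, and let $\pi/6\le R<\pi/3$. If $\rho(N)\le R$, then $\sigma(N^*)\ge1/5-\delta(R)$.
\end{lem}
\begin{proof}
Let $c$ be the center of $N$. The set $N\cup B(c,r)$ has diameter at most $\pi/3$, so it lies in a complete set $M$. Since $N^*\supset M^*$, it suffices to estimate $\sigma(M^*)$. Put $f(t)=\sigma(M_t)$ and $v=\sigma(M)$.

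By the spherical Steiner formula and the Gauss--Bonnet theorem \cite[Section 6.5]{SW}, there are constants $A_0,A_1,A_2$ such that
\begin{equation}\label{eqsteiner}
f(t)=A_0+\frac t\pi+A_1\sin2t+A_2\cos2t\qquad(0\le t\le\pi/2),
\end{equation}
and $2\pi^2f'(0)$ is the area of $\partial M$. (For a smooth body with principal curvatures $k_1,k_2$ one has $2\pi^2f'(t)=\int(\cos t+k_1\sin t)(\cos t+k_2\sin t)$ and $\int(1+k_1k_2)=4\pi$.)

Every vector is the orthogonal sum of its projections on a closed convex cone and on the polar cone. Hence $\dist(\xi,M)+\dist(-\xi,M^*)=\pi/2$ for all $\xi\notin M\cup(-M^*)$. Together with Lemma \ref{lem1} this gives
$$1-f(t)=\sigma\bigl((M^*)_{\pi/2-t}\bigr)=f(2\pi/3-t)\qquad(\pi/6\le t<\pi/2).$$
Substituting (\ref{eqsteiner}), we find that for some constant $b$
$$f(t)=\frac16+\frac t\pi-b\sin\Bigl(2t+\frac\pi3\Bigr).$$
In particular, $v=\frac16-\frac{\sqrt3}2b$. Therefore
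\begin{equation}\label{eqblaschke}
\sigma(M^*)=f(\pi/6)=\frac16+v,\qquad f'(0)=\frac1\pi-b=\frac1\pi-\frac1{3\sqrt3}+\frac{2v}{\sqrt3}.
\end{equation}

It remains to bound $v$ from below. Let $t$ now denote the distance from $c$, and let $e_t$ be the unit radial vector field. The field $F(t)\sin^{-2}t\cdot e_t$ has divergence 1. At a point of $\partial M$ we have $r\le t\le\pi/3$. Since $B(c,r)\subset M$, an outer unit normal $\nu$ at this point satisfies
$$\la e_t,\nu\ra=-\frac{\la c,\nu\ra}{\sin t}\ge\frac{\sin r}{\sin t}.$$
The function $F(t)/\sin^3t$ increases on $(0,\pi/2)$, because $\sin^3t=3\int_0^t\sin^2s\cos s\,ds\ge3F(t)\cos t$. So the normal component of our field is at least $F(r)/\sin^2r=\kappa$ on $\partial M$, and the divergence theorem gives $v\ge\kappa f'(0)$. By (\ref{eqblaschke}) this means that $v\ge1/30-\delta(R)$, and thus $\sigma(M^*)\ge1/5-\delta(R)$.
\end{proof}

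Next we need lower bounds on $\sigma(N)$. When the radius of $N$ is not too large, we obtain one from two classical inequalities for a compact convex set $L\subset\R^3$. Denote by $w(L)$ its mean width, that is, twice the mean value of its support function on $S^2$. The Rogers--Shephard inequality \cite{RS} states that
\begin{equation}\label{eqRS}
\vol(L-L)\le20\vol(L).
\end{equation}
The Bokowski--Heil inequality \cite{BH} for the quermassintegrals $W_0,W_2,W_3$ states that $W_0-9D^2W_2+8D^3W_3\ge0$, where $D$ is the circumradius of $L$. Equivalently,
\begin{equation}\label{eqBH}
\vol(L)\ge\frac{4\pi}3D^2\Bigl(\frac92w(L)-8D\Bigr).
\end{equation}
The right-hand side decreases in $D$ for $D\ge w(L)/2$. Hence (\ref{eqBH}) holds whenever $L$ lies in a ball of radius $D$.

\begin{lem}\label{lem3}
Let $N\subset S^3$ be a convex set of diameter at most $\pi/3$ with $\rho(N)\le0.64$. If $\Delta=1/5-\sigma(N^*)\ge0$, then $\sigma(N)\ge0.00167+0.504\,\Delta$.
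\end{lem}
\begin{proof}
Put $R=0.64$ and $D=1/\cos R$. Let $c$ be the center of $N$, and consider the central projection
$$Q=\Bigl\{q\in c^\perp:\ \frac{c+q}{|c+q|}\in N\Bigr\}.$$
This is a compact convex subset of $c^\perp\cong\R^3$. It contains the origin and lies in the ball of radius $\tan R$ about the origin. For $q,q'\in Q$ the numbers $a=|c+q|$ and $a'=|c+q'|$ are at most $D$, and
$$|q-q'|^2\le a^2+a'^2-aa'\le\max(a,a')^2\le D^2.$$
Thus $Q-Q$ lies in a ball of radius $D$. Put $w=w(Q)$, so that $w(Q-Q)=2w$.

First we bound $w$ from below. Write a point of $S^3$ as $\xi=\xi_0c-\xi'$ with $\xi'\perp c$. Then $\xi\in N^*$ if and only if $\xi_0\ge h_Q(\xi')$, where $h_Q\ge0$ is the support function of $Q$. Therefore $\sigma(N^*)$ is the mean value of $g(h_Q(\omega))$ over $\omega\in S^2$, where
$$g(t)=\sigma\{\xi:\ \xi_0\ge t|\xi'|\}=\frac2\pi\int_t^\infty\frac{ds}{(1+s^2)^2}.$$
The function $g$ is convex for $t\ge0$, with $g(0.6)=0.187548\ldots$ and $g'(0.6)=-0.344193\ldots$ Bounding $g$ from below by its tangent at $0.6$, we get $1/5-\Delta\ge0.39406-0.1721\,w$. Since $8D<9.974$, it follows that
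\begin{equation}\label{eqw}
9w-8D\ge0.174+52.29\,\Delta.
\end{equation}

By (\ref{eqRS}) applied to $Q$ and (\ref{eqBH}) applied to $Q-Q$,
$$\vol(Q)\ge\frac\pi{15}D^2(9w-8D).$$
To return to the sphere, note that the density $(1+|q|^2)^{-2}$ decreases along every ray from the origin. So its mean value on $Q$ is at least its mean value on the ball of radius $\tan R$. This gives
$$2\pi^2\sigma(N)=\int_Q\frac{dq}{(1+|q|^2)^2}\ge\frac{3F(R)}{\tan^3R}\vol(Q).$$
Combining the last two inequalities, we obtain
$$\sigma(N)\ge\frac{F(R)\cos R}{10\pi\sin^3R}\,(9w-8D)\ge0.00964\,(9w-8D),$$
and the lemma follows from (\ref{eqw}).
\end{proof}

When the radius of $N$ is close to its largest possible value, $N$ contains an almost regular simplex. For $5/8\le\cos^2R<2/3$ define
\begin{equation}\label{eqT}
T(R)=\frac{\sqrt{5(1-2\varepsilon)(1+6\varepsilon/5)}}{48\pi^2\,(7/10+\varepsilon/10)^2},\qquad\text{where }\ \varepsilon=\frac{4\cos2R-1}{2-4\cos2R}\in[0,1/2).
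\end{equation}

\begin{lem}\label{lem4}
Let $N\subset S^3$ be a convex set of diameter at most $\pi/3$. If $\rho(N)\ge R$ and $5/8<\cos^2R<2/3$, then $\sigma(N)\ge T(R)$.
\end{lem}
\begin{proof}
Consider the representation (\ref{eqm}), and put $\tau=|m|^2-1/2\le\frac12\cos2R$. Since $|m|^2<2/3$, inequality (\ref{eqjung}) shows that $l=4$. Let $\Gamma_0$ be the $4\times4$ matrix with 1 on the diagonal and $1/2$ elsewhere. The Gram matrix of $u_1,\ldots,u_4$ is $\Gamma=\Gamma_0+E$, where $E$ has zero diagonal and nonnegative entries.

The equations $\la m,u_i\ra=|m|^2$ read $\lambda_i/2+(E\lambda)_i=\tau$. Hence $\lambda_i\le2\tau$ for all $i$, and so $\lambda_i+\lambda_j\ge1-4\tau$ for $i\ne j$. The sum of the four equations gives $\sum_{i<j}E_{ij}(\lambda_i+\lambda_j)=4\tau-1/2$. Consequently,
\begin{equation}\label{eqE}
\sum_{i<j}E_{ij}\le\frac{4\tau-1/2}{1-4\tau}\le\varepsilon.
\end{equation}

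Let $\Gamma_{ij}$ be obtained from $\Gamma_0$ by adding $\varepsilon$ to the entries $(i,j)$ and $(j,i)$. These six matrices are positive definite, and
$$\det\Gamma_{ij}=\tfrac5{16}(1-2\varepsilon)(1+6\varepsilon/5)\le\tfrac5{16}=\det\Gamma_0.$$
By (\ref{eqE}), $\Gamma$ is a convex combination of $\Gamma_0$ and the $\Gamma_{ij}$. The determinant is log-concave on positive definite matrices, so $\det\Gamma\ge\frac5{16}(1-2\varepsilon)(1+6\varepsilon/5)$.

The set $N$ contains the spherical simplex with vertices $u_1,\ldots,u_4$. The volume of this simplex equals
$$\frac{\sqrt{\det\Gamma}}6\;\mathbb E\,(\mu^{\top}\Gamma\mu)^{-2},$$
where $\mu$ is uniformly distributed on $\{\mu\in\R^4:\mu_i\ge0,\ \sum\mu_i=1\}$. We have $\mathbb E\mu_i^2=1/10$ and $\mathbb E\mu_i\mu_j=1/20$ for $i\ne j$. So $\mathbb E\,\mu^\top\Gamma\mu\le7/10+\varepsilon/10$ by (\ref{eqE}). It remains to apply Jensen's inequality and to divide by the volume $2\pi^2$ of $S^3$.
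\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
We need five values of the elementary functions (\ref{eqdelta}) and (\ref{eqT}):
\begin{center}
\begin{tabular}{c|c|c|c}
$R$ & $0.64$ & $0.646$ & $0.66$\\ \hline
$\delta(R)$ & $0.01252\ldots$ & $0.01290\ldots$ & $0.01378\ldots$\\
$T(R)$ & $0.00816\ldots$ & $0.00875\ldots$ &
\end{tabular}
\end{center}
Put $\Delta=1/5-\sigma(N^*)$. Since $\rho(N)<0.66$, Lemma \ref{lem2} gives $\Delta<0.01379$, which proves the first part.

For the second part we have to show that $\Delta<1.6\,\sigma(N)$, and we may assume that $\Delta\ge0$.

\textbf{Case 1:} $\rho(N)\le0.64$. By Lemma \ref{lem2} we have $\Delta<0.01253$. By Lemma \ref{lem3},
$$1.6\,\sigma(N)-\Delta\ge0.002672-0.1936\,\Delta>0.$$

\textbf{Case 2:} $0.64<\rho(N)\le0.646$. By Lemmas \ref{lem2} and \ref{lem4},
$$\Delta<0.01291<1.6\cdot0.00816\le1.6\,\sigma(N).$$

\textbf{Case 3:} $0.646<\rho(N)<0.66$. By the same two lemmas,
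$$\Delta<0.01379<1.6\cdot0.00875\le1.6\,\sigma(N).\qedhere$$
\end{proof}

\section{Diameter graphs in $\R^4$ and $\R^5$}\label{sec3}

Recall that the fractional chromatic number $\chi_f(G)$ is the least $t$ for which there is a random independent set of $G$ containing each vertex with probability at least $1/t$. A graph on $n$ vertices satisfies $n/\alpha(G)\le\chi_f(G)\le\chi(G)$. Our main result is the following.

\begin{thm}\label{th2}
There is an absolute constant $C$ such that the following holds for every diameter graph $G$ in $\R^d$ on $n$ vertices.
\begin{enumerate}
\item (The counting form of Borsuk's conjecture in $\R^4$) If $d=4$, then $\alpha(G)\ge n/5$.
\item If $d=4$, then one can delete at most $C$ vertices of $G$ so that the remaining graph has $\chi_f\le1/0.245<4.09$. In particular, $\alpha(G)\ge0.245(n-C)$.
\item If $d=5$, then one can delete at most $C$ vertices of $G$ so that the remaining graph has $\chi_f\le1/0.186<5.38$. In particular, $\alpha(G)>n/6$ for all sufficiently large $n$.
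\end{enumerate}
\end{thm}

\textbf{Remark.\ } The first part is tight for the regular simplex. The constant $0.245$ in the second part cannot be replaced by a number greater than $1/3$. Indeed, the curve $\gamma(t)=\frac13(\sqrt2e^{it},e^{2it})$ in $\mathbb C^2=\R^4$ satisfies
$$|\gamma(s)-\gamma(t)|^2=1-\tfrac49\bigl(\cos(s-t)+\tfrac12\bigr)^2.$$
If $n$ is divisible by 3, the diameter graph of the points $\gamma(2\pi j/n)$ consists of $n/3$ disjoint triangles.\\

Subsection \ref{sec31} contains the bound on the total measure of the cones, which is valid in every dimension. The first part of Theorem \ref{th2} is proved in Subsection \ref{sec32}, and the other two in Subsection \ref{sec33}.

\subsection{The cones of a diameter graph}\label{sec31}

Let $X\subset\R^d$ be a finite set of diameter 1, and let $G=G(X)$. For $x\in X$ let $N(x)\subset S^{d-1}$ be the set of unit vectors in the cone generated by the vectors $x-y$, where $y$ runs over the neighbors of $x$. Such sets are the main tool in \cite{Dol,Swan,Ku}. For an isolated vertex we put $N(x)=\emptyset$ and $N(x)^*=S^{d-1}$.

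Any two generators $u_i,u_j$ satisfy $|u_i-u_j|\le1$, that is, $\la u_i,u_j\ra\ge1/2$. If $\sum\lambda_iu_i$ is a unit vector and all $\lambda_i\ge0$, then $\sum\lambda_i\ge1$. It follows that every nonempty $N(x)$ is a convex set of angular diameter at most $\pi/3$.

For $\xi\in S^{d-1}$ put
$$I(\xi)=\{x\in X:\ \la\xi,x\ra>\la\xi,y\ra\text{ for all neighbors }y\text{ of }x\}.$$
This set is independent in $G$. If $\xi$ is chosen according to $\sigma$, then
\begin{equation}\label{eqprob}
\mathbb P\bigl(x\in I(\xi)\bigr)=\sigma\bigl(N(x)^*\bigr).
\end{equation}

The sets $N(x)$ have disjoint interiors, which bounds their total measure by 1. A much better bound comes from comparing surface areas.

\begin{lem}\label{lem5}
We have $\sum_{x\in X}\sigma(N(x))\le2^{1-d}$.
\end{lem}
\begin{proof}
Let $K\supset X$ be maximal under inclusion among the subsets of $\R^d$ of diameter 1. Then $K$ is the intersection of the unit balls centered at its points, and it is a convex body.

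We claim that $x-N(x)\subset\partial K$ for every $x\in X$. Let $u=\sum\lambda_iu_i\in N(x)$, where $\lambda_i\ge0$ and $u_i=x-y_i$ for neighbors $y_i$ of $x$. Take any $z\in K$. The inequality $|z-y_i|\le1$ is equivalent to $\la x-z,u_i\ra\ge|x-z|^2/2$. Since $\sum\lambda_i\ge1$, the same inequality holds with $u$ in place of $u_i$, which means that $|z-(x-u)|\le1$. So $x-u\in K$. This point is at distance 1 from $x\in K$, and therefore it lies on $\partial K$.

The set $x-N(x)$ lies on the unit sphere centered at $x$, and two distinct unit spheres meet in a set of zero area. Hence the surface area of $K$ is at least $\omega\sum_x\sigma(N(x))$, where $\omega$ is the area of $S^{d-1}$.

On the other hand, every projection of $K$ on a hyperplane has diameter at most 1. By the isodiametric inequality, its volume is at most that of a $(d-1)$-dimensional ball of diameter~1. By Cauchy's formula, the surface area of $K$ is then at most that of a $d$-dimensional ball of diameter 1, which is $2^{1-d}\omega$.
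\end{proof}

\subsection{The counting form of Borsuk's conjecture in $\R^4$}\label{sec32}

Let $d=4$. We apply (\ref{eqprob}), then the second part of Theorem \ref{th1} (whose inequality is trivial for isolated vertices), and then Lemma \ref{lem5}:
$$\alpha(G)\ge\mathbb E\,|I(\xi)|=\sum_{x\in X}\sigma\bigl(N(x)^*\bigr)>\frac n5-\frac85\sum_{x\in X}\sigma\bigl(N(x)\bigr)\ge\frac n5-\frac85\cdot\frac18=\frac{n-1}5.$$
Thus $5\alpha(G)>n-1$. Both sides are integers, so $5\alpha(G)\ge n$. This proves the first part of Theorem \ref{th2}.

The last step uses integrality, and so it does not extend to weighted graphs. In particular, we do not obtain $\chi_f(G)\le5$ for every $G$. What follows for all diameter graphs in $\R^4$, from (\ref{eqprob}) and the first part of Theorem \ref{th1}, is $\chi_f(G)<5.38$.

\subsection{Large diameter graphs}\label{sec33}

Denote by $a_k$ the infimum of $\sigma(N^*)$ over all convex sets $N\subset S^k$ of diameter at most $\pi/3$. By Lemma \ref{lem5}, all but a bounded number of the sets $N(x)$ are almost flat. We show that this allows us to lower the dimension by one.

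\begin{lem}\label{lem6}
For every $d\ge3$ and every $a<a_{d-2}$ there is a constant $C$ such that in any diameter graph in $\R^d$ all but at most $C$ vertices $x$ satisfy $\sigma(N(x)^*)\ge a$.
\end{lem}
\begin{proof}
We claim that there is $\eta>0$ such that $\sigma(N^*)\ge a$ for every convex set $N\subset S^{d-1}$ of diameter at most $\pi/3$ with $\sigma(N)<\eta$. Otherwise there is a sequence of such sets $N_j$ with $\sigma(N_j)\to0$ and $\sigma(N_j^*)<a$. After passing to a subsequence, the $N_j$ converge in the Hausdorff metric to a convex set $N$ of diameter at most $\pi/3$. This set has measure zero, so it lies in a great sphere $S^{d-2}$.

The number $\sigma(N^*)$ is the probability that a standard Gaussian vector has nonnegative scalar products with all points of $N$. It is therefore the same for $N$ viewed in $S^{d-1}$ and in $S^{d-2}$, and so $\sigma(N^*)\ge a_{d-2}$. Every interior point of $N^*$ belongs to $N_j^*$ for all large $j$. Hence $\liminf\sigma(N_j^*)\ge a_{d-2}>a$, a contradiction.

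By Lemma \ref{lem5}, at most $C=2^{1-d}/\eta$ vertices have $\sigma(N(x))\ge\eta$.
\end{proof}

The first part of Theorem \ref{th1} gives $a_3\ge0.1862$. To estimate $a_2$ we use the spherical Blaschke--Lebesgue theorem of Leichtweiss \cite{Le}. In the form given by Bezdek \cite{Bez}, it states the following. Let $0<r\le\pi/2$. Among all intersections of caps of radius $r$ on $S^2$ whose centers form a nonempty set of diameter at most $r$, the Reuleaux triangle of width $r$ has the least area.

\begin{lem}\label{lem7}
We have $a_2=\frac12-\frac{3\sqrt3}{8\pi}\arccos\frac13=0.2455\ldots$
\end{lem}
\begin{proof}
Enlarging a set can only shrink its dual, so it suffices to consider a complete set $M\subset S^2$. Let $A$ be its area and $L$ its perimeter. The area of $M^*$ is $2\pi-L$, and the area of $M_t$ is $A+L\sin t+(2\pi-A)(1-\cos t)$ for $0\le t\le\pi/2$. By Lemma \ref{lem1} these two areas coincide for $t=\pi/6$, which gives $L=(2\pi-A)/\sqrt3$. Hence $\sigma(M^*)=1/2-L/(4\pi)$ is an increasing function of $A$.

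By (\ref{eqcompl}) and the theorem quoted above, the minimum is attained by the Reuleaux triangle of width $\pi/3$. Its boundary consists of three arcs of circles of radius $\pi/3$, each with central angle $\arccos\frac13$. So its perimeter is $L=\frac{3\sqrt3}2\arccos\frac13$.
\end{proof}

We now apply Lemma \ref{lem6} with $d=4$, $a=0.245<a_2$, and with $d=5$, $a=0.186<a_3$. In both cases we delete the at most $C$ exceptional vertices. By (\ref{eqprob}), the random independent set $I(\xi)$ contains each remaining vertex with probability at least $a$. So the remaining graph has fractional chromatic number at most $1/a$, and $\alpha(G)\ge a(n-C)$. Since $0.186>1/6$, this completes the proof of Theorem \ref{th2}.

\end{document}
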